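# Quasi-normal mode amplitudes of misaligned plunges: global structure and limits of measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim, Khanna, and Hughes built a ringdown model for misaligned, large mass ratio binaries by interpolating fitted quasi-normal mode (QNM) amplitudes. Simulated measurements showed that such a model can constrain the plunge geometry. Here we derive the global form of the model and determine how much it gains over a fit with free amplitudes. Each complex amplitude is a real-analytic function on the rotation group, including at polar inclinations and for overtones. It therefore has an exponentially convergent expansion in Wigner functions. Its phase discontinuities obey a sum rule: a mode with azimuthal index $m\neq0$ must vanish for some plunge, and the windings of isolated zeros add up to $2m$. We then treat measurement in white Gaussian noise at signal-to-noise ratio $\rho$. Except at isolated values of the spin $a$, one polarization locally determines the plunge angles, viewing angles, and distance of almost every source. For small $a$ and two polarizations, the solution is globally unique and the error in the inclination is of order $1/(a\rho)$, which is optimal. Amplitudes are recovered at least as accurately, whereas a source-agnostic fit has errors of order $1/(a^{2\ell}\rho)$ or worse. The measurement results rely on published numerical facts about the Schwarzschild limit, which we state explicitly.

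## I. Introduction

Suppose that a small body spirals into a Kerr black hole on an orbit tilted away from the equator. The signal ends as a sum of QNMs. The hole fixes their frequencies, while the way the body fell in fixes their amplitudes. For a quasi-circular inspiral at given spin, the amplitudes depend on the inclination $I$ and on the polar phase at which the body crosses the horizon [1, 2].

Lim, Khanna, and Hughes [3] (hereafter LKH) turned this dependence into a waveform model. They fitted fundamental modes to numerical waveforms at five spins and interpolated the moduli and phases, leaving out the band $78^\circ<I<101^\circ$. They found "phase transitions," at which an interpolated phase must be discontinuous. For an injected signal, their model recovered the amplitudes and plunge geometry far better than a fit with unconstrained amplitudes. At signal-to-noise ratio (SNR) 10, however, they could not constrain the geometry when $a\lesssim0.5M$, because the quadrupole modes were unresolved.

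The calculation of amplitudes has since advanced. Della Rocca et al. [4] obtained them from the poles of the Green's function for equatorial plunges. Yin et al. [5] did so numerically on a grid of prograde inclined and eccentric plunges. They found a band of inclinations in which the fundamental mode is suppressed, and left its origin open. For comparable masses, amplitudes have been approximated by rotating an aligned-spin ringdown [6] and modeled by regression [7]. The information carried by polarization has been studied with data and injections [8]. To our knowledge, none of this work establishes how the amplitudes behave over the whole space of plunges, or whether and how stably the ringdown determines the plunge.

We address these questions with three results.

1. **The template.** Plunges are labeled by rotations, and the amplitudes are analytic in that label. This gives an exponentially convergent template with no excluded inclinations and no discontinuities (Theorem 1).
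2. **The phase transitions.** They are zeros of the complex amplitudes. They occur for every $m\neq0$, and their total winding is independent of spin (Theorem 2).
3. **The measurement.** The geometry is locally measurable for almost all spins and orientations (Theorem 3). At small spin, the SNR needed to measure it scales as $M/a$, and no method does better (Theorem 4). Measuring the quadrupole amplitudes without a source model requires an SNR of order $(M/a)^4$ (Theorem 5). The geometry can thus be measured long before the modes are resolved.

Like LKH, we work at first order in the mass ratio and use white noise. We also treat the mass, spin magnitude, and time origin as known. We use the limiting plunge geodesic in place of a finite mass ratio transition.

Section II collects the earlier results we need. Section III constructs the template and sets up the measurement problem. Section IV contains the measurement results, and Sec. V discusses their scope. Longer proofs are in the appendices. We set $G=c=M=1$.

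## II. Summary of previous work

### A. The plunge

As the small mass $\mu\to0$, the plunge is described by the geodesic that leaves the innermost stable spherical orbit (ISSO) in the infinite past [4, 9]. Let $E$, $L$, and $Q$ be its constants of motion. Put $z=\cos\theta$ and define $I$ by $z_{\max}=\sin I$, with $I>\pi/2$ for retrograde orbits. We can then write

$$L=b\cos I,\qquad Q=(b^2+\beta)\sin^2I,\qquad \beta=a^2(1-E^2).$$

Let a dot denote a derivative in Mino time $\lambda$, and let $\Delta=r^2-2r+a^2=(r-r_+)(r-r_-)$. The radial motion obeys

$$\dot r^2=P^2-\Delta(r^2+\mathcal K)=(1-E^2)(r_I-r)^3(r-r_4),\tag{1}$$

$$P=E(r^2+a^2)-ab\cos I,\qquad \mathcal K=(b-aE\cos I)^2+a^2\sin^2I .$$

For $|a|<1$, the ISSO constants vary continuously with $(a,\cos I)$. They satisfy $E<1$, $b>0$, and $r_4<r_+<r_I$, with $P>0$ on $[r_+,r_I]$ [9, 10]. The solution of Eq. (1) is rational in $\lambda$ [9]:

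$$r=r_I-\frac{r_I-r_4}{1+\frac14(1-E^2)(r_I-r_4)^2(\lambda-\lambda_*)^2}.\tag{2}$$

We choose $\lambda_*>0$ so that the body crosses the horizon at $\lambda=0$.

Let $v=t+r_*$ and $\tilde\phi=\phi+\int a\,dr/\Delta$ be ingoing coordinates, and write $z=\sin I\cos\chi$. The remaining geodesic equations are

$$\begin{aligned}
\dot\chi&=W\equiv\sqrt{b^2+\beta(1-z^2)},\\
\dot{\tilde\phi}&=a(u-E)+L/(1-z^2),\\
\dot v&=(r^2+a^2)u+aL-a^2E(1-z^2).
\end{aligned}\tag{3}$$

Here $u=(P+\dot r)/\Delta=(r^2+\mathcal K)/(P-\dot r)$ is regular at the horizon. We fix the time origin by $v(0)=0$. The final phase $\chi(0)$ is equivalent to the parameter $\delta$ of LKH.

### B. Mode amplitudes

The QNM part of the strain $h=h_+-ih_\times$ at distance $d_L$ is

$$h=\frac{\mu}{d_L}\sum_q C_q\,S_q(\iota)\,e^{im\phi}e^{-i\sigma_qt}.\tag{4}$$

The label $q$ covers $(\ell,m,n)$ and the choice of ordinary or mirror mode. Mirror quantities carry a prime, and $\sigma'_{\ell mn}=-\bar\sigma_{\ell,-m,n}$. We write $\gamma=-\mathrm{Im}\,\sigma>0$. The harmonics $S_qe^{im\phi}$ are normalized to reduce to ${}_{-2}Y_{\ell m}$ at $a=0$.

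Define

$$K=(r^2+a^2)\sigma-am,\qquad \Xi=\int \frac{K}{\Delta}\,dr,\qquad \nu=-\frac{2iK(r_+)}{r_+-r_-}.$$

We call a mode *regular* at a given spin if three conditions hold:

- $\sigma$ is a simple zero of the incidence amplitude $B^{\rm inc}$, off the imaginary axis;
- the angular eigenvalue is algebraically simple;
- $\nu$ is not a negative integer.

These are the usual conditions for the residue formula below, and they are open in $a$. The frequency and mode functions of a regular mode depend analytically on $a$. Its ingoing radial function is $e^{-i\Xi}F(r)$, with $F/\Delta^2$ analytic on $[r_+,\infty)$.

The amplitude is a residue of the Green's function [4, 5, 11]. Inserting the standard point-particle source [12], also given in Eqs. (61) and (63) of Ref. [4], and integrating by parts in $r$ gives

$$C=\mathcal N\int_{-\infty}^0 d\lambda\;e^{i\sigma v-2i\Xi}\,e^{-im\tilde\phi}\,\mathcal J .\tag{5}$$

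The factor $\mathcal N\propto(\sigma^3\partial_\omega B^{\rm inc})^{-1}$ is independent of the plunge. The kernel is

$$\begin{aligned}
\bar\zeta\mathcal J={}&u^2F\,(\zeta L_1L_2S-2\zeta_\theta L_2S)+V^2S\,(\zeta\mathcal D^2F-2\mathcal DF)\\
&+2uV\Big\{(1+\zeta/\bar\zeta)FL_2S-\big[\zeta L_2S+\zeta_\theta(\zeta/\bar\zeta-1)S\big]\mathcal DF\Big\},
\end{aligned}\tag{6}$$

where

$$\zeta=r-iaz,\qquad \zeta_\theta=ia\sin\theta,\qquad V=\dot\theta-i\sin\theta\,\dot{\tilde\phi}+u\zeta_\theta,$$

$$\mathcal D=\partial_r-2iK/\Delta,\qquad L_s=\partial_\theta-m\csc\theta+a\sigma\sin\theta+s\cot\theta .$$

Since $F$, $\mathcal DF$, and $\mathcal D^2F$ are analytic at $r_+$, the integrand near the horizon has the form $\sum_{j\ge0}g_j(-\lambda)^{\nu+j}$. Its integral over a short interval $[-\lambda_1,0]$ is defined by continuation in frequency [5, 11], and equals

$$\sum_{j\ge0}\frac{g_j\,\lambda_1^{\nu+j+1}}{\nu+j+1}.\tag{7}$$

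## III. Ringdown model and analysis

### A. Constructing the template

Equations (3) and (6) look singular for orbits that cross the axis, and $\chi$ is undefined for equatorial orbits. Both problems disappear if we describe the angular motion by a rotation,

$$R(\lambda)=R_z(\alpha)R_y(-I)R_z(\chi).$$

We require $R(\lambda)\mathbf e_1$ to be the unit vector with angles $(\theta,\tilde\phi)$. Then $z=R_{31}$, $\cos I=R_{33}$, and

$$\tilde\phi=\alpha+\arg(\cos I\cos\chi+i\sin\chi).\tag{8}$$

The last term has derivative $W\cos I/(1-z^2)$. Using Eq. (3) and $W^2-b^2=\beta(1-z^2)$, we find

$$\dot\alpha=a(u-E)-\frac{\beta\cos I}{b+W},\qquad \dot R=W\,R\,X_{\mathbf e_3}+\dot\alpha\,X_{\mathbf e_3}R,\tag{9}$$

where $X_{\mathbf n}$ is the matrix of the cross product with $\mathbf n$. The axis singularity has canceled. Appendix A shows that $E$, $b$, $r_I$, and $r_4$ are analytic in $(a,\cos I)$, so Eq. (9) is an analytic equation on all of $SO(3)$.

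We label each plunge by its final value $R=R(0)$. From now on $\alpha$ and $\chi$ denote final values unless stated otherwise. The spin direction seen from the plunge frame is

$$\mathbf s=R^{-1}\mathbf e_3=(\sin I\cos\chi,\,-\sin I\sin\chi,\,\cos I).\tag{10}$$

The two plunge angles of LKH are thus coordinates on a sphere.

**Theorem 1.** *Let a mode $(\ell,m,n)$, ordinary or mirror, be regular on an interval of spins.*

*(i) $C(a,R)$ is real-analytic in $a$ and $R\in SO(3)$, and $C(a,R_z(\alpha)R)=e^{-im\alpha}C(a,R)$.*

*(ii) It has the expansion in Wigner functions*

$$C(a,R)=\sum_{j\ge|m|}\sum_{|k|\le j}C^{jk}(a)\,D^j_{mk}(R).\tag{11}$$

*Truncation at $j\le J$ leaves an error $O(e^{-\eta J})$ for some $\eta>0$, uniformly in $R$ and on compact spin intervals.*

*(iii) If the interval contains $a=0$, then $C^{jk}=O(a^{j-\ell})$ for $j>\ell$. Truncation at $J=\ell+p$ leaves an error $O(a^{p+1})$, uniformly in $R$.*

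The proof is in Appendix B. At $a=0$, spherical symmetry reduces Eq. (11) to

$$C_{\ell mn}(0,R)=\sum_kD^\ell_{mk}(R)\,c_{k},\tag{12}$$

where $c_k=C_{\ell kn}(0,\mathbb 1)$ are the amplitudes of the equatorial Schwarzschild plunge. Rigid rotations of this kind are used as an approximation in Ref. [6]. Part (iii) identifies the finitely many terms that can correct Eq. (12) at each order in spin.

The theorem also explains the very steep slopes that LKH found at polar turning points. Near $\chi=0$ their coordinate behaves as $\delta\propto\chi|\chi|$. A function that is smooth in $\chi$ therefore generally has a square-root singularity in $\delta$.

### B. Phase transitions

Fix a spin, and let $w(I)$ be the winding number of $C$ as $\chi$ increases by $2\pi$ at $\alpha=0$. This integer changes only when $I$ passes a zero of $C$. The *charge* of an isolated zero is the winding of $C$ around it, oriented so that it equals the contribution to the jump in $w$ as $I$ increases. Simple zeros have charge $\pm1$.

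The following argument is the standard one for phase singularities [13] and for sections of a line bundle over a sphere. It applies here because Theorem 1 gives continuity through polar orbits.

**Theorem 2.** *Consider regular modes at any fixed spin.*

*(i) If $m\ne0$, then $C$ vanishes for some plunge.*

*(ii) If the zeros on the sphere (10) are isolated and avoid $I=0,\pi$, their charges add up to $2m$. If they are all simple, there are at least $2|m|$ of them.*

*(iii) Let $C_1$ and $C_2$ be amplitudes with $m_1m_2\ne0$. For every $\tau>0$ and every angle $\vartheta$, there is a plunge for which either both vanish, or*

$$|C_2|/|C_1|=\tau,\qquad m_1\arg C_2-m_2\arg C_1=\vartheta \pmod{2\pi}.$$

*Proof.* (i) Suppose $C$ has no zero. Along the loop $R_z(\alpha)$, $0\le\alpha\le4\pi$, it winds $-2m$ times. This loop is contractible in $SO(3)$, so $m=0$.

(ii) At $I=0$ we have $R=R_z(\chi)$, so $w(0)=-m$. At $I=\pi$ we have $R=R_z(-\chi)R_y(-\pi)$, so $w(\pi)=m$. The total charge is the difference.

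(iii) Consider

$$\tau|C_1|\left(\frac{C_1}{|C_1|}\right)^{m_2}-e^{-i\vartheta}|C_2|\left(\frac{C_2}{|C_2|}\right)^{m_1},$$

with each term set to zero where its amplitude vanishes. This function is continuous, and it acquires a factor $e^{-im_1m_2\alpha}$ under $R\to R_z(\alpha)R$. By the argument for (i) it has a zero, which is the claim. ∎

LKH hold the final azimuth fixed, rather than $\alpha$. By Eq. (8), their phases wind $w+m\,\mathrm{sgn}(\cos I)$ times. Their different time origin does not affect windings. This number is zero near both equatorial orbits, which is the "libration" they observe.

For the $(2,-1,0)$ mode at $a=0.5$, they report a winding of $-1$ below $I\approx0.8\pi$ and $0$ above it. That transition has charge $+1$. The sum rule then predicts further zeros, of total charge $-3$, at smaller inclinations.

The $(2,2,0)$ mode must also have zeros, with total charge 4. At $a=0.5$, LKH see its phase jump near $I=78^\circ$ and expect better calibration to help remove the jump. At the same spin, Yin et al. [5] find this mode suppressed near $\cos I=0.2$, which is the same inclination. A true zero would explain both observations. This identification is an interpretation, since the theorem does not locate the zeros.

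Part (iii) bears on tests of general relativity that compare an amplitude ratio and relative phase with their allowed range [14]. If all misaligned plunges are admitted and the two modes share no zero, no value of this pair is excluded.

### C. Parameter estimation

Our signal model is Eq. (4), restricted to finitely many multiplets $(\ell,n)$. Each multiplet contains all $m$ and both ordinary and mirror modes, and $(2,0)$ is among them. We take the modes to be regular at $a=0$, with different multiplets having different frequencies there. Let $N$ be the total number of modes. We measure $t$ from the start of the analysis and absorb the fixed time offset into the amplitudes.

The data are $h+n$ on $t\ge0$. The noise is circular complex white Gaussian noise, with $\mathbb E|\langle f,n\rangle|^2=\epsilon^2\|f\|^2$ in the $L^2$ inner product. The SNR is $\rho=\|h\|/\epsilon$.

There are six unknowns, which we refer to the plunge frame:

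- the spin direction $\mathbf s$, equivalent to $(I,\chi)$;
- a rotation $G$ whose columns are the observer's two polarization axes and line of sight;
- the scale $\mathcal A=\mu/d_L$, restricted to a compact positive interval.

Lift $G$ to $SU(2)$, with first column $(g_1,g_2)$, and combine the last four parameters into

$$\xi=\big(\mathcal A\sqrt{5/4\pi}\big)^{1/4}(\bar g_1,\bar g_2)\in\mathbb C^2 .$$

Replacing $\xi$ by $i\xi$ turns the polarization axes through $\pi$ and leaves $h$ unchanged, so we identify these points. The parameters $x=(\xi,\mathbf s)$ then form a compact connected manifold $\mathcal X$ with boundary, which we give the product metric. We write

$$h_a(t;x)=\sum_qB_q(a,x)\,e^{-i\sigma_qt}.\tag{13}$$

By Theorem 1, each observed amplitude $B_q$ is analytic in $(a,x)$.

Apart from regularity, we need two published numerical facts about the $(2,0)$ multiplet.

- **(F1)** The equatorial Schwarzschild plunge excites prograde modes more strongly than retrograde ones: $|c_k|>|c_{-k}|$ for $k=1,2$ (Table 1 of Ref. [15]).
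- **(F2)** Spin splits the multiplet linearly: $\sigma_{2m0}=\sigma_0+ma\sigma_1+O(a^2)$ with $\sigma_1\ne0$ [16, 17]. Numerically, $\sigma_0\approx0.374-0.089i$ and $|\sigma_1|\approx0.063$.

We now evaluate the quadrupole amplitudes at $a=0$. Write $D=D^2$, and let $\mathbf J$ be the spin-2 angular momentum matrices. Let $\Pi_m(\mathbf s)$ project onto the eigenspace $\mathbf s\cdot\mathbf J=m$. Equation (12) and ${}_{-2}Y_{2m}=\sqrt{5/4\pi}\,\bar D_{m2}$ give

$$B_m=\mathcal A\sqrt{5/4\pi}\;\langle2|D(G)^{-1}\Pi_m(\mathbf s)|c\rangle .\tag{14}$$

The mirror amplitudes $B'_m$ follow on replacing $c$ by $c'$, where equatorial symmetry gives $c'_k=\bar c_{-k}$.

Summing Eq. (14) over $m$ gives a quartic polynomial, the Majorana polynomial [18] of $c$:

$$\sum_mB_m=p(\xi)\equiv\sum_k\binom{4}{2+k}^{1/2}c_k\,\xi_1^{2+k}\xi_2^{2-k}.$$

Define $p'$ in the same way from $c'$, and let $\Phi=(p,p'):\mathbb C^2\to\mathbb C^2$. Weighting the sum by $m$ inserts $\mathbf s\cdot\mathbf J$, which acts on these polynomials as a directional derivative. Hence

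$$\sum_m(B_m,B'_m)=\Phi(\xi),\qquad \sum_mm\,(B_m,B'_m)=d\Phi(\xi)\,H_{\mathbf s}\xi .\tag{15}$$

Here $H_{\mathbf s}=\frac12\overline{\mathbf s\cdot\boldsymbol\tau}$, with $\boldsymbol\tau$ the Pauli matrices. Let $\Psi_0(x)\in\mathbb C^4$ denote the two right-hand sides together.

**Lemma.** *Assume (F1). Then $\det d\Phi(\xi)\ne0$ except for at most six lines of sight, and $d\Psi_0$ is injective wherever this holds. For almost every $x_0\in\mathcal X$, the equation $\Psi_0(x)=\Psi_0(x_0)$ has only the solution $x=x_0$.*

The proof is in Appendix C. The two unresolved quadrupole amplitudes $\Phi$ fix the distance and the orientation of the plunge, up to finitely many choices. Their slow drift in time then fixes the spin direction and selects among those choices.

## IV. Results

### A. Measuring the plunge with a source model

We begin with a single polarization, as in LKH, and do not require the spin to be small.

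**Theorem 3.** *Assume (F1) and (F2), and let the modes of the model be regular for $0\le a<a_1$. For every $a$ outside a discrete subset of $[0,a_1)$, the Fisher matrix of all six parameters is nonsingular at almost every $x$. This holds even if only $h_+$ is recorded.*

*Proof.* The Fisher matrix is nonsingular exactly when the derivative of $x\mapsto h_+$ is injective. For small $a>0$, (F2) makes the five frequencies $\sigma_{2m0}$ distinct from one another and from all other frequencies in the model. Therefore $h_+$ linearly determines the five numbers $z_m=B_m+\bar B'_{-m}$.

We first find a point at which $x\mapsto(z_m)$ has injective derivative when $a=0$. Choose $\xi$ with $\det d\Phi\neq0$. Put $\mathbf s=GY\mathbf e_3$, where $Y$ is a small rotation about an axis perpendicular to $\mathbf e_3$. Equation (14) becomes

$$B_m=D_{2m}(Y)\,[D(Y)^{-1}y]_m,\qquad y=\mathcal A\sqrt{5/4\pi}\,D(G)^{-1}c,$$

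and likewise for $B'_m$ and $y'$. The number $\varpi=D_{21}(Y)$ is a complex coordinate for the tilt, and $D_{2m}(Y)=O(|\varpi|^{2-m})$. Thus

$$(z_2,\bar z_{-2})=\Phi(\xi)+O(|\varpi|),\qquad (z_1,\bar z_{-1})=\varpi\,(y_1,y'_1)+O(|\varpi|^2).$$

Varying $\xi$ in the orthogonal direction $\xi^\perp$ changes $D(G)|2\rangle$ by a nonzero multiple of $D(G)|1\rangle$. So $(y_1,y_1')$ is a nonzero multiple of $d\Phi(\xi)\xi^\perp$, and does not vanish. At $\varpi=0$, the condition $dz_{\pm1}=0$ forces $d\varpi=0$. Then $dz_{\pm2}=0$ forces $d\xi=0$.

Call this point $x_*$. Injectivity at $x_*$ persists for small $a$, so the Fisher determinant is nonzero there for small $a>0$. The determinant is analytic in $(a,x)$, so its zeros in $a$ at $x_*$ are discrete. At every other spin it is a nontrivial analytic function on the connected manifold $\mathcal X$, and its zero set has measure zero. ∎

The measurement must degrade as $a\to0$, since the spin axis then loses its meaning. The next theorem gives the exact order of this loss.

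**Theorem 4.** *Assume (F1) and (F2), and let both polarizations be recorded.*

*(i) For almost every true source $x_0$, there are $\kappa,a_0>0$ such that*

$$\|h_a(x)-h_a(x_0)\|\ge\kappa\,a\,\mathrm{dist}(x,x_0)\tag{16}$$

*for all $x\in\mathcal X$ and $0<a<a_0$. At every noise level, the maximum likelihood estimate $\hat x$ satisfies*

$$\mathbb E\,\mathrm{dist}(\hat x,x_0)^2\le\frac{4N\epsilon^2}{\kappa^2a^2}.\tag{17}$$

*The rms errors in $\mathbf s$, in $I$, and in every amplitude $B_q$ are therefore $O(1/(a\rho))$.*

*(ii) There is a constant $\kappa_1$ with the following property for all small $a$. Let $\delta I=\min\{1,\epsilon/(2\kappa_1a)\}$. Every source has a neighbor at distance $\delta I$ such that any estimator of $I$ errs by at least $\delta I/2$, with probability above $1/3$, for one of the two.*

*Proof.* (i) Consider the functions $e^{-i\sigma t}$ and $te^{-i\sigma t}$, where $\sigma$ runs over the distinct Schwarzschild frequencies of the model. They are linearly independent, so they have a dual set of bounded linear functionals on $L^2$. Let $f_0,f_1$ be the functionals dual to $e^{-i\sigma_0t}$ and $te^{-i\sigma_0t}$. Let $f'_0,f'_1$ be those for the mirror frequency. Define

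$$\Psi_a(x)=\left(f_0,\;f_0',\;\frac{i f_1}{a\sigma_1},\;\frac{if_1'}{a\bar\sigma_1}\right)h_a(x).$$

Expand Eq. (13) to first order in $a$. Changes in the amplitudes multiply pure exponentials, so $f_1$ and $f_1'$ see only the frequency shifts. These shifts are $ma\sigma_1$ and $ma\bar\sigma_1$. By Eq. (15), $\Psi_a=\Psi_0+O(a)$. Since $h_a(x)$ is jointly analytic, $\Psi_a\to\Psi_0$ in $C^1(\mathcal X)$.

Choose an interior point $x_0$ at which both conclusions of the Lemma hold. In a small ball about $x_0$, and for small $a$, $d\Psi_a$ is uniformly close to the injective map $d\Psi_0(x_0)$. So $|\Psi_a(x)-\Psi_a(x_0)|$ exceeds a fixed multiple of $\mathrm{dist}(x,x_0)$ in that ball.

Outside the ball, uniqueness and compactness give $|\Psi_0(x)-\Psi_0(x_0)|$ a positive minimum. The same kind of bound therefore holds there for small $a$. The functionals defining $\Psi_a$ have norm $O(1/a)$, and Eq. (16) follows.

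Let $n_\parallel$ be the projection of the noise onto the span of the $N$ modes. The estimate $\hat x$ fits the projected data at least as well as $x_0$ does, so

$$\|h_a(\hat x)-h_a(x_0)\|\le2\|n_\parallel\|.\tag{18}$$

Since $\mathbb E\|n_\parallel\|^2\le N\epsilon^2$, we obtain Eq. (17). The $B_q$ are Lipschitz in $x$, uniformly in $a$. Finally, $\|h_a(x_0)\|$ has a nonzero limit as $a\to0$, so $\epsilon$ is comparable to $1/\rho$.

(ii) At $a=0$ the waveform does not depend on $\mathbf s$. Analyticity and compactness then give

$$\|h_a(\xi,\mathbf s)-h_a(\xi,\tilde{\mathbf s})\|\le\kappa_1a\,\mathrm{dist}(\mathbf s,\tilde{\mathbf s}).\tag{19}$$

Move $\mathbf s$ along a meridian so that $I$ changes by $\delta I$. The two signals differ by $\|\delta h\|\le\epsilon/2$. The optimal test between two known signals has mean error probability

$$\tfrac12\,\mathrm{erfc}\big(\|\delta h\|/2\epsilon\big),\tag{20}$$

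which here is at least $\frac12\mathrm{erfc}(1/4)>1/3$. Any estimator defines a test by choosing the nearer value of $I$. That test fails only if the estimator errs by at least $\delta I/2$. ∎

### B. Source-agnostic analysis

We now fit the same data with the $B_q$ treated as free complex numbers.

**Theorem 5.** *Let the frequencies be distinct. At any spin, the posterior variance of $B_q$ under flat priors is*

$$\mathrm{Var}\,B_q=2\gamma_q\,\epsilon^2\Lambda_q^2,\qquad \Lambda_q=\prod_{q'\ne q}\left|\frac{\sigma_q-\bar\sigma_{q'}}{\sigma_q-\sigma_{q'}}\right|.\tag{21}$$

*This is also the smallest worst-case mean square error of any estimator in the free model. As $a\to0$, $\Lambda_q$ is at least a constant times $a^{-2\ell}$. For the fundamental quadrupole, assuming (F2), the other four modes of the same family contribute the factor*

$$\frac{1+O(a)}{(2+m)!\,(2-m)!}\left(\frac{2\gamma_0}{|\sigma_1|a}\right)^4,\qquad \gamma_0=-\mathrm{Im}\,\sigma_0,\tag{22}$$

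*and the remaining factors have finite limits.*

*Proof.* The model is linear and Gaussian. Its flat-prior covariance is $\epsilon^2\Gamma^{-1}$, where $\Gamma_{qq'}=1/[i(\sigma_{q'}-\bar\sigma_q)]$ is the Gram matrix of the modes. Least squares attains this error for every signal. It is also the limit of the Bayes risks for widening Gaussian priors, so it is minimax.

Cauchy's determinant formula gives

$$\det\Gamma=\prod_q\frac1{2\gamma_q}\prod_{q<q'}\left|\frac{\sigma_q-\sigma_{q'}}{\sigma_q-\bar\sigma_{q'}}\right|^2.$$

The element $(\Gamma^{-1})_{qq}$ is this determinant with mode $q$ omitted, divided by the full determinant. That is Eq. (21).

Every factor in $\Lambda_q$ exceeds 1, because all the frequencies lie in the lower half plane. For the $2\ell$ modes that coalesce with $q$ at $a=0$, the numerator tends to $2\gamma_q$ and the denominator is $O(a)$. For the quadrupole the denominator is $|m-m'||\sigma_1|a+O(a^2)$, which gives Eq. (22). ∎

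The ingredients of this calculation are classical. The product in Eq. (21) is the inverse modulus of the rational filter of Ma et al. [19]. Power-law losses for clustered frequencies are familiar in super-resolution [20], and the resolution of QNM pairs is studied in Ref. [21].

The new conclusion comes from comparing Theorems 4 and 5. For almost every source, there is a constant $\kappa_2>0$ such that

$$\frac{\text{rms error in }B_q\text{ with free amplitudes}}{\text{rms error in }B_q\text{ with the source model}}\;\ge\;\kappa_2\left(\frac Ma\right)^{2\ell-1}\tag{23}$$

for small spin and at every SNR.

The loss in Eq. (21) is already large at the spin of the LKH injection. For $a=0.5$, the fundamental quadrupole frequencies are [17]:

| $m$ | $-2$ | $-1$ | $0$ | $1$ | $2$ |
|---|---|---|---|---|---|
| $\mathrm{Re}\,\sigma$ | 0.324 | 0.351 | 0.383 | 0.421 | 0.464 |
| $\gamma$ | 0.089 | 0.088 | 0.087 | 0.086 | 0.086 |

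For $m=-1$, the four factors are about 6.6, 5.6, 2.7, and 1.8. Their product is about 180, while the leading term of Eq. (22) gives 170.

The same factors occur with one polarization, where the frequencies are $\sigma_q$ and $-\bar\sigma_q$. Freeing the other quadrupole amplitudes thus enlarges this error by more than two orders of magnitude. This accounts for the very wide intervals in the six-mode fit of LKH.

### C. Distinguishing prograde from retrograde plunges

Let $x_0$ be as in Theorem 4(i), with $I\ne\pi/2$, and classify the plunge by the sign of $\cos\hat I$. By Eqs. (16) and (18), an error requires $\|n_\parallel\|\ge\kappa a|I-\pi/2|/2$. The variable $\|n_\parallel\|^2/\epsilon^2$ is a sum of at most $N$ independent unit exponential variables. Applying Markov's inequality to $\exp(\|n_\parallel\|^2/2\epsilon^2)$ gives

$$\Pr(\text{error})\le2^N\exp\left[-\frac{\kappa^2a^2(I-\pi/2)^2}{8\epsilon^2}\right].\tag{24}$$

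Conversely, the replacement $\mathbf s\to-\mathbf s$ exchanges prograde and retrograde motion. By Eqs. (19) and (20), every test has mean error probability at least $\frac12\mathrm{erfc}(\pi\kappa_1a/2\epsilon)$ on this pair.

At small spin, the test therefore becomes reliable as $a\rho\to\infty$, and no test beats guessing as $a\rho\to0$. There is no minimum spin, only a threshold in the product $a\rho$. In the range

$$M/a\ll\rho\ll(M/a)^4,$$

the source model measures the plunge geometry although a free fit cannot measure any individual quadrupole amplitude.

## V. Discussion

We have shown that the QNM amplitudes of a misaligned plunge are analytic functions on the rotation group. The discontinuities in interpolated models arise from the choice of coordinates and from separating modulus and phase. No refinement of the calibration data can give a globally continuous phase when $m\ne0$. Fitting the complex amplitude with Eq. (11) avoids the problem, and the sum rule gives a check on any numerical catalog.

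We have also determined how the value of a source model grows as the modes become degenerate. A free fit must separate $2\ell+1$ nearly equal frequencies. The source model needs only the first-order drift of the unresolved multiplet.

These results have limits. We have not evaluated the coefficients $C^{jk}$ or the constants $\eta$, $\kappa$, and $a_0$. Theorem 4 therefore gives the optimal scaling, but not an SNR threshold for a particular event. Its upper bound uses both polarizations and small spin. With one polarization, or at larger spin, we have proved only local measurability. Theorems 3 and 4 use the numerical inputs (F1) and (F2). All the measurement results assume that the signal is a finite sum of QNMs, with known frequencies and time origin.

Eccentric plunges are a natural next case. The proof of Theorem 2 uses only continuity and axisymmetry, so it applies to any family of mergers labeled continuously by a rotation in the same way. The methods of Ref. [5] could locate the predicted zeros and supply the coefficients of the template.

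## Appendix A: Analyticity of the ISSO constants

Put $\tilde b=b-aE\cos I$ and $\Sigma_0=r^2+a^2\sin^2I$, so that $P=E\Sigma_0-a\tilde b\cos I$. The radial potential in Eq. (1) equals $\Delta\Sigma_0(\mathcal G-1)$, where

$$\mathcal G=\frac{P^2/\Delta-\tilde b^2}{\Sigma_0}$$

is a quadratic form in $(E,\tilde b)$. At the ISSO, $\mathcal G=1$ and $\mathcal G_r=\mathcal G_{rr}=0$. Also $\mathcal G_{rrr}\ne0$, because the root is exactly triple. The implicit function theorem therefore applies if the gradients $\nabla\mathcal G$ and $\nabla\mathcal G_r$ in $(E,\tilde b)$ are independent.

Euler's identity gives $(E,\tilde b)\cdot\nabla\mathcal G=2$ and $(E,\tilde b)\cdot\nabla\mathcal G_r=0$. Dependence would thus force $\nabla\mathcal G_r=0$. Since $\partial_E\mathcal G=2P/\Delta$, this would mean $P_r/P=\Delta_r/\Delta$.

The vanishing of the potential and its first derivative gives

$$\frac{2P_r}{P}=\frac{\Delta_r}{\Delta}+\frac{2r}{r^2+\mathcal K}.$$

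Together these relations imply $\mathcal K=r(a^2-r)/(r-1)$. This is negative for $r>r_+$, whereas $\mathcal K$ is a sum of squares. Hence $E$, $b$, and $r_I$ are analytic in $(a,\cos I)$. So is $r_4$, by the formula for the sum of the roots.

The potential depends on $I$ only through $a\cos I$. Near $a=0$, the same argument therefore gives analyticity in the pair $(a,a\cos I)$.

## Appendix B: Proof of Theorem 1

**The integrand.** The function $Se^{-im\tilde\phi}$ has spin weight $+2$, so it is a component of a rank-two tensor field on the unit sphere. That field is analytic, since it solves an elliptic equation with analytic coefficients.

On such components, $L_s$ is the spin-lowering covariant derivative plus $a\sigma\sin\theta$. Let $\bar{\mathbf m}=\hat{\boldsymbol\theta}-i\hat{\boldsymbol\phi}$. Then

$$\sin\theta=-\bar{\mathbf m}\cdot\mathbf e_3,\qquad V=\bar{\mathbf m}\cdot\big(\dot R\,\mathbf e_1-iua\,\mathbf e_3\big),$$

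and both have spin weight $-1$. Every term of Eq. (6) has total weight zero.

Thus $e^{-im\tilde\phi}\mathcal J$ is a sum of contractions of the tensor field and its covariant derivatives with $\dot R\,\mathbf e_1$ and $a\mathbf e_3$. The coefficients are analytic, since $\bar\zeta\neq0$. By Eq. (9), this expression is jointly analytic in $(\lambda,a,R)$, including on the axis. Rotating the plunge about $\mathbf e_3$ by $\alpha$ multiplies it by $e^{-im\alpha}$.

**The integral.** We work in a small complex neighborhood of a given real $(a,R)$. Any bounded range of $\lambda<0$ away from the horizon contributes a holomorphic function. So does Eq. (7): for small $\lambda_1$ it converges uniformly by Cauchy's estimates, and regularity keeps its denominators away from zero.

The infinite past needs more care. At complex parameters the polar period is complex, so for real $\lambda$ the polar phase could drift into a singularity. We avoid this by integrating one period at a time. The period

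$$T=\int_0^{2\pi}d\chi/W$$

is analytic in $(a,\cos I)$. So are the increments $\delta v$ and $\delta\alpha$ over one period on the ISSO itself. For real parameters $\delta\alpha$ is real and $\delta v>0$.

Set $\lambda=-T(k+\tau)$, with $k$ a large integer and $0\le\tau\le1$. Periodicity of the polar motion puts the integrand in the form

$$e^{-k(i\sigma\,\delta v-im\,\delta\alpha)}\,f_k(\tau;a,R).$$

The angular motion enters $f_k$ only through its first period. The dependence on $k$ enters only through $r$, $\dot r$, and the integrals of the deviations of $u$ and $(r^2+a^2)u$ from their ISSO values.

By Eq. (2), these deviations are rational in $\lambda$ and $O(\lambda^{-2})$, uniformly for nearby complex parameters. So the $f_k$ are holomorphic and uniformly bounded on a neighborhood independent of $k$.

For real parameters, $\mathrm{Re}(i\sigma\,\delta v-im\,\delta\alpha)=\gamma\,\delta v>0$. A positive lower bound persists on a small enough neighborhood. The sum over $k$ then converges uniformly and is holomorphic. This proves (i).

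**Convergence of the template.** The Wigner functions are complete on $SO(3)$, and the rotation law in (i) selects the first index $m$. They are Laplace eigenfunctions with eigenvalue $j(j+1)$. The eigenfunction coefficients of an analytic function on a compact analytic manifold decay exponentially in the square root of the eigenvalue [22]. The bounds are uniform on compact spin intervals, by joint analyticity. Since $|D^j_{mk}|\le1$, this proves (ii).

**Expansion in spin.** Let $\mathcal P_d$ be the span of all Wigner functions with $j\le d$. Then $\mathcal P_d\mathcal P_{d'}\subset\mathcal P_{d+d'}$. Say that an analytic function of $(a,R)$ has *type $d$* if its $a^p$ Taylor coefficient lies in $\mathcal P_{d+p}$ for every $p$.

Types add under multiplication. Functions of type 0 are constant at $a=0$, and analytic functions of them again have type 0. Both $a$ and the components of $a\mathbf s$ have type 0. By Appendix A, so do the ISSO constants and all radial quantities. The same holds for $T$, which depends on $I$ only through $a\cos I$.

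The relative rotation $Y(\lambda)=R^{-1}R(\lambda)$ satisfies

$$\dot Y=W\,YX_{\mathbf e_3}+\left[u-E-\frac{(1-E^2)\,a\cos I}{b+W}\right]X_{a\mathbf s}Y,\qquad Y(0)=\mathbb 1 .$$

Here $W^2=b^2+(1-E^2)[a^2-(az)^2]$ and $az=a\mathbf s\cdot Y\mathbf e_1$. This equation depends analytically on $(a,a\mathbf s)$ and in no other way on $R$. Hence $Y$, $az$, $\zeta$, and $v$ have type 0. So do the components of $\dot R\,\mathbf e_1$ and $a\mathbf e_3$ in the frame $RY$.

In that frame, the components of a spherical tensor harmonic of degree $\ell'$, and of its covariant derivatives, are linear in $D^{\ell'}(R)D^{\ell'}(Y)$. They have type $\ell'$. The spheroidal equation differs from the spherical one by terms in $a\sigma\cos\theta$ and $(a\sigma\cos\theta)^2$. So the $a^p$ coefficient of $S$ contains only degrees $\ell'\le\ell+p$.

The integrand of Eq. (5) therefore has type $\ell$. The integrations and uniformly convergent sums above preserve this property, because each $\mathcal P_d$ is finite-dimensional. The Taylor polynomial of $C$ through $a^p$ thus lies in $\mathcal P_{\ell+p}$, which proves (iii). ∎

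## Appendix C: Proof of the Lemma

**Local injectivity.** The vectors $c$ and $c'$ have equal norms. If they were proportional, we would have $|c_k|=|c_{-k}|$, contrary to (F1). So $p/p'$ is nonconstant, and $\det d\Phi$ is a nonzero homogeneous polynomial of degree six. It vanishes on at most six complex lines, each corresponding to one line of sight.

The derivative of $\Psi_0$ is block triangular. Its diagonal blocks are $d\Phi$ and $\delta\mathbf s\mapsto d\Phi\,H_{\delta\mathbf s}\xi$. Since $H_{\delta\mathbf s}^2=|\delta\mathbf s|^2/4$, both are injective when $\det d\Phi\ne0$.

**Reduction to holomorphic branches.** The map $\Phi$ sends each critical line into a line through the origin. The preimage of such a line is the zero set of a nonzero quartic. After discarding finitely many lines of $\xi$, every solution $\tilde\xi$ of $\Phi(\tilde\xi)=\Phi(\xi)$ is therefore noncritical.

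By the inverse function theorem, the remaining pairs $(\xi,\tilde\xi)$ are covered by countably many holomorphic graphs $\tilde\xi=g(\xi)$ over connected open sets. On each graph $d\Phi(g)\,dg=d\Phi(\xi)$. Euler's identity then gives $dg\,\xi=g$.

Equality of the second components of $\Psi_0$ at $(\xi,\mathbf s)$ and $(g,\tilde{\mathbf s})$ reads

$$dg\,H_{\mathbf s}\xi=H_{\tilde{\mathbf s}}\,g .\tag{C1}$$

Suppose that on some graph this can be solved for a set of $(\xi,\mathbf s)$ of positive measure. It suffices to show that $g$ is then multiplication by a power of $i$, and that $\tilde{\mathbf s}=\mathbf s$.

**The branch is unitary.** Since $H_{\tilde{\mathbf s}}$ is Hermitian, Eq. (C1) implies $\mathrm{Im}\langle g,dg\,H_{\mathbf s}\xi\rangle=0$. By analyticity this holds for all $(\xi,\mathbf s)$ on the graph. It says that $|g|^2$ has zero derivative along the vectors $iH_{\mathbf s}\xi$, which span the tangent space of the sphere $|\xi|=\text{const}$. Together with $dg\,\xi=g$, this gives $|g|^2=\varkappa|\xi|^2$ for a constant $\varkappa>0$.

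Applying $\partial_i\bar\partial_j$ yields $\langle\partial_jg,\partial_ig\rangle=\varkappa\,\delta_{ij}$. One more holomorphic derivative shows that the second derivatives of $g$ vanish. With $dg\,\xi=g$, we obtain $g=\sqrt\varkappa\,U\xi$ for a unitary matrix $U$.

The polynomial identity $\Phi(\sqrt\varkappa\,U\xi)=\Phi(\xi)$ now holds on all of $\mathbb C^2$. Comparing the maxima of $|\Phi|$ on the unit sphere gives $\varkappa=1$.

**The unitary is trivial.** Write $U$ as a phase times an element of $SU(2)$. The corresponding rotation multiplies $c$ and $c'$ by a phase. It therefore fixes the vector

$$\langle c|\mathbf J|c\rangle-\langle c'|\mathbf J|c'\rangle=2\sum_kk|c_k|^2\,\mathbf e_3 .$$

The transverse components cancel here because $c'_k=\bar c_{-k}$. By (F1) this vector is nonzero, so the rotation is about $\mathbf e_3$, through some angle $\vartheta$.

Again by (F1), $c_1$ and $c_2$ are nonzero. They must acquire the same phase, so $e^{-i\vartheta}=e^{-2i\vartheta}$ and the rotation is the identity. Thus $U$ is a scalar, and $U^4=1$ because $\Phi$ is quartic. Equation (C1) then gives $\tilde{\mathbf s}=\mathbf s$.

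Every other graph contributes a set of measure zero, and there are only countably many graphs. ∎
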